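\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ci}{\mathrm{ci}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\la}{\lambda}
\newcommand{\Proof}{\noindent{\bf Proof }\,}
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{Intersection local times under the loop measure:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Le Jan, Marcus and Rosen on the existence and joint moments of renormalized $n$-fold self-intersection local times, under the loop measure of a transient L\'evy process that may be non-symmetric. The moments of the renormalized approximations are shown to satisfy an exact formula in which all the counterterms are absorbed by signed measures of total mass zero. The limit is then taken by dominated convergence. Permanental Wick powers are obtained by the same argument.
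\end{abstract}

\section{Introduction}

We give a short proof of the basic theorem of Le Jan, Marcus and Rosen \cite{LMR} on the self-intersections of L\'evy processes. The theorem has two parts: renormalized intersection local times exist under the loop measure, and their joint moments are sums over alternating cycles.

\medskip
Let $d=1$ or $2$, and let $Y$ be a L\'evy process in $R^d$ with $E(e^{i\xi\cdot Y_t})=e^{-t\bar\kappa(\xi)}$. Let $X$ be $Y$ killed at rate $\gamma\ge0$, and set $\kappa=\gamma+\bar\kappa$ and $\hat u=1/\kappa$. Fix an integer $N\ge1$, the largest order of intersection to be considered. We assume that
\begin{equation}\label{hyp}
|\mathrm{Im}\,\kappa(\xi)|\le C\,\mathrm{Re}\,\kappa(\xi)
\qquad\mbox{and}\qquad
|\hat u(\xi)|\le g(\xi):=\frac1{\varrho_\alpha(|\xi|)},
\end{equation}
where $g$ is locally integrable on $R^d$ and $\varrho_\alpha$ is regularly varying at infinity with index
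\begin{equation}\label{index}
\alpha>\Big(1-\frac1{2N}\Big)d .
\end{equation}
(In \cite{LMR} it is also assumed that $\alpha\le d$ and $\int g=\infty$. We do not use these two conditions.)

The process $X$ has continuous transition densities $p_t(x,y)=p_t(y-x)$. Set
\[
u_\delta(x,y)=\int_\delta^\infty p_t(x,y)\,dt,\qquad\delta\ge0,
\]
so that $u=u_0$ is the potential density. The loop measure is
\begin{equation}\label{loop}
\mu(F)=\int_0^\infty\frac1t\int Q_t^{x,x}(F)\,dx\,dt .
\end{equation}
Here $Q^{x,x}_t$ is the unnormalized bridge measure on paths with lifetime $t$. All we use about it is that for $0<t_1<\dots<t_q<t$ it gives $(X_{t_1},\dots,X_{t_q})$ the density $p_{t_1}(x,y_1)p_{t_2-t_1}(y_1,y_2)\cdots p_{t-t_q}(y_q,x)$. Functions of $X_t$ are taken to be zero after the lifetime.

Fix a smooth probability density $f$ that vanishes outside the unit ball, and let $f_r(y)=r^{-d}f(y/r)$. The approximate local times and the chain functions are
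\[
L(x,r)=\int_0^\infty f_r(X_t-x)\,dt,\qquad
\ch_j(r)=\int\prod_{l=1}^{j}u(y_l,y_{l+1})\prod_{l=1}^{j+1}f_r(y_l)\,dy_l ,
\]
with $\ch_0(r)=1$. The renormalized powers $L_n(x,r)$ of \cite[Section 2.1]{LMR} are determined by $L_0=1$ and the recursion
\begin{equation}\label{rec}
\frac{L^n(x,r)}{n!}=\sum_{k_0+2k_1+3k_2+\dots=n}\Big(\prod_{j\ge0}\frac{\ch_j(r)^{k_j}}{k_j!}\Big)L_{k_0+k_1+k_2+\cdots}(x,r),
\end{equation}
in which the term with $k_0=n$ is $L_n(x,r)/n!$. For instance, $L_2=L^2-2\,\ch_1L$. Set
\[
L_{n,r}(\nu)=\int L_n(x,r)\,d\nu(x).
\]

Write $\hat\nu(\xi)=\int e^{i\xi\cdot x}d\nu(x)$. Let $\BB_{2n}(R^d)$ be the class of finite signed measures $\nu$ with
\[
\int|\hat\nu(\xi)|^2g^{*2n}(\xi)\,d\xi<\infty,
\]
where $g^{*2n}$ is the $2n$-fold convolution of $g$. For these measures
\[
\|\nu\|_{2,\tau_{2n}}:=\Big(\int|\hat\nu(\xi)|^2\tau_{2n}(\xi)\,d\xi\Big)^{1/2}<\infty,
\qquad\mbox{where }\tau_{2n}=|\hat u|^{*2n}.
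\]
The next two theorems are Theorems 1.1 and 1.3 of \cite{LMR}.

\begin{theorem}\label{th-exist}
Let $1\le n\le N$ and $\nu\in\BB_{2n}(R^d)$. Then
\[
L_n(\nu):=\lim_{r\to0}L_{n,r}(\nu)
\]
exists in $L^p(\mu)$ for every $2\le p<\infty$.
\end{theorem}

We regard $[1,m]=\{1,\dots,m\}$ as a circle, so that $m+1$ means $1$. A map $\pi:[1,m]\to[1,k]$ is called alternating if $\pi(l+1)\ne\pi(l)$ for all $l$.

\begin{theorem}\label{th-mom}
Let $k\ge2$, and let $1\le n_i\le N$ and $\nu_i\in\BB_{2n_i}(R^d)$ for $i=1,\dots,k$. Set $n=n_1+\dots+n_k$, and let $\MM_a$ be the set of alternating maps $[1,n]\to[1,k]$ that take each value $i$ exactly $n_i$ times. Then
\begin{equation}\label{mom}
\mu\Big(\prod_{i=1}^kL_{n_i}(\nu_i)\Big)=\frac{\prod_{i=1}^kn_i!}{n}\sum_{\pi\in\MM_a}\int\prod_{l=1}^nu(x_{\pi(l)},x_{\pi(l+1)})\prod_{i=1}^kd\nu_i(x_i),
\end{equation}
and
\begin{equation}\label{bound}
\Big|\mu\Big(\prod_{i=1}^kL_{n_i}(\nu_i)\Big)\Big|\le\frac{|\MM_a|}{n}\prod_{i=1}^kn_i!\,\|\nu_i\|_{2,\tau_{2n_i}}.
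\end{equation}
\end{theorem}

The hypothesis concerns $\nu_i$ and not $|\nu_i|$, so for signed measures we must say what the integral in (\ref{mom}) means. We show that
\begin{equation}\label{I}
I(\pi):=\lim_{\delta\to0}\int\prod_{l=1}^nu_\delta(x_{\pi(l)},x_{\pi(l+1)})\prod_{i=1}^kd\nu_i(x_i)
\end{equation}
exists and is finite, and this is the value meant. Since $0\le u_\delta\uparrow u$, it equals the Lebesgue integral whenever that converges absolutely. By monotone convergence this is always the case for positive measures.

\medskip
Renormalized powers of the occupation field were studied by Dynkin \cite{Dynkin} for symmetric Markov processes, by Marcus and Rosen \cite{MR} for symmetric L\'evy processes, and by Le Jan \cite[Section 10.3]{LeJan} for planar Brownian loops. The proof of the theorems above in \cite{LMR}, which Rosen \cite{Rosen} adapted to interlacements, uses induction on $n$ and an enumeration of permutations by their chains to show that the counterterms cancel the chains up to errors. The errors are of several kinds. They are bounded in \cite[Section 2.2]{LMR} by means of the asymptotics for convolutions developed in \cite[Section 10]{LMR}.

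In the proof given here the cancellation is exact, so there is no induction and there are no errors to keep track of. We regard $\ch_{j-1}(r)$ as the total mass of a measure $M_{j,r}$ that records the two ends of a chain. Passing from $L^n$ to $L_n$ in a moment simply replaces each $M_{j,r}$ by a signed measure $K_{j,r}$, which has mass one for $j=1$ and mass zero for $j\ge2$. The Fourier transforms of these measures tend to $1$ and $0$ respectively, and the theorems follow by dominated convergence. The only estimate of a convolution that we need is an elementary lower bound.

Several ingredients are known. The generating function for $L_n(x,r)$ is recorded in \cite[Remark 2.2]{LMR}, although the proof there does not use it; related ones are in \cite{LeJan,Rosen}. From \cite{LMR} we also take the repeated use of the Cauchy--Schwarz inequality in Fourier variables, and the idea of balancing the growth of the chain functions against a factor $|e^{i\la\cdot a}-1|$. Summing over consecutive visits to one site is the idea behind the multiple scattering expansion \cite{Watson}, and our change of variable is analogous to the renormalization of the coupling constant for point interactions \cite{AGHH}. No result from these works is assumed.

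Theorems \ref{th-exist} and \ref{th-mom} are proved in Section \ref{sec-loop}, using estimates for the function $g$ that are obtained in Section \ref{sec-rv}. In Section \ref{sec-wick} we show that the same argument constructs the permanental Wick powers. Throughout, $C$ and $c$ are positive constants that do not depend on the radii $r$, on $\delta$, or on the variables of integration.

\section{Loop measures and chain measures}\label{sec-loop}

By (\ref{index}) there is an $\alpha'>d/2$ such that $g(\xi)\le|\xi|^{-\alpha'}$ for large $|\xi|$. By (\ref{hyp}), $\mathrm{Re}\,\kappa\ge c/g$. Hence $e^{-t\kappa}$ is integrable for $t>0$, and so is $\int_\delta^\infty|e^{-t\kappa}|\,dt\le Cge^{-c\delta/g}$ for $\delta>0$. Fourier inversion and Fubini's theorem give
\begin{equation}\label{fourier}
u_\delta(x,y)=\frac1{(2\pi)^d}\int e^{i\la\cdot(x-y)}e^{-\delta\kappa(\la)}\hat u(\la)\,d\la,\qquad\delta>0,
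\end{equation}
with an absolutely convergent integral.

We have $|e^{-\delta\kappa}\hat u|\le g$, and $g$ is integrable on a large ball and square integrable outside it. By Plancherel's theorem $u_\delta(0,\cdot)$ is therefore bounded in $L^\infty+L^2$ as $\delta\to0$. Consequently $u(0,\cdot)$ is locally square integrable. In particular, the chain functions are finite.

The next two lemmas are standard. The first is a form of \cite[Lemma 2.1]{LMR0} and the second is a case of Finner's inequality \cite{Finner}.

\begin{lemma}\label{lem-kac}
For measurable functions $\varphi_1,\dots,\varphi_q\ge0$ on $R^d$, $q\ge2$,
\[
\mu\Big(\prod_{l=1}^q\int_0^\infty\varphi_l(X_t)\,dt\Big)=\frac1q\sum_\sigma\int\prod_{l=1}^qu(y_l,y_{l+1})\varphi_{\sigma(l)}(y_l)\,dy_l,
\]
where $\sigma$ runs over all permutations of $[1,q]$.
\end{lemma}

\Proof In (\ref{loop}), order the times as $0<t_1<\dots<t_q<t$ and integrate out $x$ by the Chapman--Kolmogorov equation. Take as new variables $v_l=t_{l+1}-t_l$ for $l<q$, $v_q=t-t_q+t_1$, and $t_1\in(0,v_q)$. After integrating out $t_1$ the left-hand side becomes
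\[
\sum_\sigma\int\frac{v_q}{v_1+\dots+v_q}\prod_{l=1}^qp_{v_l}(y_l,y_{l+1})\varphi_{\sigma(l)}(y_l)\,dy_l\,dv_l .
\]
Rotating the indices shows that the numerator $v_q$ may be replaced by any $v_l$. Now average over $l$.\qed

\begin{lemma}\label{lem-cs}
Let $\theta$ be a $\sigma$-finite measure on $R^d$. Suppose that each $l\in[1,m]$ lies in exactly two of the sets $E_1,\dots,E_k\subseteq[1,m]$, and that $F_i\ge0$ is a measurable function of $(\la_l)_{l\in E_i}$. Then
\[
\int\prod_{i=1}^kF_i\,\prod_{l=1}^md\theta(\la_l)\le\prod_{i=1}^k\Big(\int F_i^2\prod_{l\in E_i}d\theta(\la_l)\Big)^{1/2}.
\]
\end{lemma}

\Proof The Cauchy--Schwarz inequality in $\la_m$ replaces each of the two factors $F_i$ that contain $\la_m$ by $(\int F_i^2\,d\theta(\la_m))^{1/2}$. What remains has the same form in $m-1$ variables, and we repeat the step.\qed

Applying these lemmas with $d\theta=f_r(y-x)\,dy$ we see that for all integers $q\ge2$,
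\begin{equation}\label{finite}
\sup_x\mu(L^q(x,r))\le(q-1)!\Big(\iint u^2(y,z)f_r(y)f_r(z)\,dy\,dz\Big)^{q/2}<\infty .
\end{equation}

\subsection{An exact moment formula}

All power series in this paper are formal, and they are integrated coefficient by coefficient. Let
\[
T_r(s)=\sum_{j\ge1}\ch_{j-1}(r)s^j=s+\ch_1(r)s^2+\cdots,
\]
and let $S_r(t)=t-\ch_1(r)t^2+\cdots$ be its inverse under composition. Multiply (\ref{rec}) by $s^n$ and sum over $n$. By the multinomial theorem the result is $e^{sL(x,r)}=\sum_nT_r(s)^nL_n(x,r)/n!$. Equivalently,
\begin{equation}\label{gen}
\sum_{n\ge1}\frac{t^n}{n!}L_n(x,r)=e^{S_r(t)L(x,r)}-1 .
\end{equation}

For $j\ge1$ define the chain measure $M_{j,r}$ on $R^d\times R^d$ by
\[
\int\phi(a,b)\,M_{j,r}(da,db)=\int\phi(y_1,y_j)\prod_{l=1}^{j-1}u(y_l,y_{l+1})\prod_{l=1}^jf_r(y_l)\,dy_l .
\]
Its total mass is $\ch_{j-1}(r)$. Define signed measures $K_{j,r}$ by
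\begin{equation}\label{K}
\sum_{j\ge1}t^jK_{j,r}=\sum_{j\ge1}S_r(t)^jM_{j,r}.
\end{equation}
Thus $K_{1,r}=M_{1,r}$ and $K_{2,r}=M_{2,r}-\ch_1(r)M_{1,r}$. In general $K_{j,r}$ is a linear combination of $M_{1,r},\dots,M_{j,r}$, so it is carried by $\{|a|\le r,\,|b|\le r\}$. The total mass of the right-hand side of (\ref{K}) is $T_r(S_r(t))=t$. Therefore
\begin{equation}\label{mass}
K_{j,r}(R^d\times R^d)=1_{\{j=1\}}.
\end{equation}
This identity contains all the cancellation that we need.

Fix points $x_1,\dots,x_k$ and radii $r_1,\dots,r_k$. A pattern of length $m$ is a pair $(\pi,\jj)$, where $\pi:[1,m]\to[1,k]$ is alternating and $\jj=(j_1,\dots,j_m)$ consists of positive integers. Its type is the vector whose $i$-th entry is $\sum_{l:\pi(l)=i}j_l$. Let $\DD(n_1,\dots,n_k)$ be the finite set of patterns, of all lengths, with type $(n_1,\dots,n_k)$. Set
\begin{equation}\label{W}
W_K(\pi,\jj)=\int\prod_{l=1}^mu(x_{\pi(l)}+b_l,\,x_{\pi(l+1)}+a_{l+1})\prod_{l=1}^mK_{j_l,r_{\pi(l)}}(da_l,db_l),
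\end{equation}
and define $W_M(\pi,\jj)$ in the same way with $M$ in place of $K$.

\begin{lemma}\label{lem-exact}
For $k\ge2$ and $n_1,\dots,n_k\ge1$,
\begin{align}
\mu\Big(\prod_{i=1}^k\frac{L^{n_i}(x_i,r_i)}{n_i!}\Big)&=\sum_{(\pi,\jj)\in\DD(n_1,\dots,n_k)}\frac1m\,W_M(\pi,\jj),\label{exactM}\\
\mu\Big(\prod_{i=1}^k\frac{L_{n_i}(x_i,r_i)}{n_i!}\Big)&=\sum_{(\pi,\jj)\in\DD(n_1,\dots,n_k)}\frac1m\,W_K(\pi,\jj),\label{exactK}
\end{align}
where $m$ is the length of $(\pi,\jj)$. For fixed radii the integrals (\ref{W}) converge absolutely, with a bound that does not depend on $x_1,\dots,x_k$.
\end{lemma}

\Proof Let $n=\sum n_i$. By Lemma \ref{lem-kac} the left-hand side of (\ref{exactM}) is $n^{-1}\sum_wV(w)$, where $w$ runs over all maps $[1,n]\to[1,k]$ that take each value $i$ exactly $n_i$ times, and
\[
V(w)=\int\prod_{l=1}^nu(y_l,y_{l+1})f_{r_{w(l)}}(y_l-x_{w(l)})\,dy_l .
\]
Let $m(w)$ be the number of $l$ on the circle $[1,n]$ with $w(l)\ne w(l+1)$. It is positive because $k\ge2$. Both $V$ and $m$ are invariant under rotations of $w$, so
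\[
\frac1n\sum_wV(w)=\frac1n\sum_{l=1}^n\ \sum_{w:\,w(l)\ne w(l+1)}\frac{V(w)}{m(w)}=\sum_{w:\,w(n)\ne w(1)}\frac{V(w)}{m(w)}.
\]
A word $w$ in the last sum consists of $j_1$ letters $\pi(1)$, followed by $j_2$ letters $\pi(2)$, and so on, for a unique $(\pi,\jj)\in\DD(n_1,\dots,n_k)$. Every such pattern occurs, its length is $m(w)$, and $V(w)=W_M(\pi,\jj)$. This proves (\ref{exactM}).

The terms in (\ref{exactM}) are nonnegative. By (\ref{finite}) and H\"older's inequality every $W_M(\pi,\jj)$ is therefore a bounded function of $x_1,\dots,x_k$. Since each $K_{j,r}$ is a finite linear combination of chain measures, the last assertion of the lemma follows.

Now multiply (\ref{exactM}) by $\prod s_i^{n_i}$ and sum over $n_1,\dots,n_k\ge1$ to get
\[
\mu\Big(\prod_{i=1}^k\big(e^{s_iL(x_i,r_i)}-1\big)\Big)=\sum_m\frac1m\sum_\pi\sum_{\jj}W_M(\pi,\jj)\prod_{l=1}^ms_{\pi(l)}^{j_l},
\]
where $\pi$ runs over the alternating maps of $[1,m]$ onto $[1,k]$. Substitute $s_i=S_{r_i}(t_i)$. The integral (\ref{W}) is linear in each of its $m$ measures, so by (\ref{K})
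\begin{equation}\label{subst}
\sum_{\jj}W_M(\pi,\jj)\prod_{l=1}^ms_{\pi(l)}^{j_l}=\sum_{\jj}W_K(\pi,\jj)\prod_{l=1}^mt_{\pi(l)}^{j_l}.
\end{equation}
Using (\ref{gen}) and comparing the coefficients of $\prod t_i^{n_i}$ we obtain (\ref{exactK}).\qed

\subsection{Passage to the limit}

The following lemma is proved in Section \ref{sec-rv}. The function $h(R)$ in it is a constant plus $\int_{|\xi|\le R}g(\xi)\,d\xi$.

\begin{lemma}\label{lem-h}
There is a nondecreasing function $h:[0,\infty)\to[1,\infty)$ such that
\begin{align}
h(R')&\le(2R'/R)^{1/N}h(R),&&0<R\le R',\label{h1}\\
\ch_j(r)&\le(Ch(1/r))^j,&&j\ge0,\ r>0,\label{h2}
\end{align}
and, for $1\le m\le n$ and $\nu\in\BB_{2n}(R^d)$,
\begin{equation}\label{h3}
\int|\hat\nu(\la_1+\dots+\la_{2m})|^2\,h\big(\max_l|\la_l|\big)^{2(n-m)}\prod_{l=1}^{2m}g(\la_l)\,d\la_l<\infty .
\end{equation}
\end{lemma}

Write $\hat K_{j,r}(\la,\la')=\int e^{i(\la'\cdot b-\la\cdot a)}K_{j,r}(da,db)$.

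\begin{lemma}\label{lem-K}
For $1\le j\le N$, $r>0$ and $\rho=\max(|\la|,|\la'|)$,
\begin{equation}\label{Khat}
\big|\hat K_{j,r}(\la,\la')-1_{\{j=1\}}\big|\le C\,(1\wedge r\rho)^{1/N}h(\rho)^{j-1}.
\end{equation}
\end{lemma}

\Proof Let $H=h(1/r)$. By (\ref{h2}) each coefficient of $HT_r(s/H)=s+\cdots$ is bounded in $r$. The same is true of the inverse series $\tilde S(t)=HS_r(t/H)$, whose coefficients are fixed polynomials in these. By (\ref{K}),
\[
\sum_{j\ge1}t^j\,H^{1-j}K_{j,r}=\sum_{j\ge1}\tilde S(t)^j\,H^{1-j}M_{j,r},
\]
and the positive measure $H^{1-j}M_{j,r}$ has mass at most $C^{j-1}$. Hence for $j\le N$ the total variation of $K_{j,r}$ is at most $CH^{j-1}$.

On the support of $K_{j,r}$ we have $|e^{i(\la'\cdot b-\la\cdot a)}-1|\le2(1\wedge r\rho)$. By (\ref{mass}) the left-hand side of (\ref{Khat}) is therefore at most $CH^{j-1}(1\wedge r\rho)$. Finally,
\[
H\,(1\wedge r\rho)^{1/N}\le2h(\rho),
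\]
by monotonicity if $r\rho\ge1$ and by (\ref{h1}) if $0<r\rho<1$. Raising this to the power $j-1\le N-1$ gives (\ref{Khat}).\qed

\begin{lemma}\label{lem-limit}
Let $n_i$ and $\nu_i$ be as in Theorem \ref{th-mom}, and let $(\pi,\jj)\in\DD(n_1,\dots,n_k)$. Then
\begin{equation}\label{limit}
\lim_{r_1,\dots,r_k\to0}\int W_K(\pi,\jj)\prod_{i=1}^kd\nu_i(x_i)=
\begin{cases}I(\pi)&\mbox{if all }j_l=1,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In the first case the limit (\ref{I}) exists and $|I(\pi)|\le\prod_i\|\nu_i\|_{2,\tau_{2n_i}}$.
\end{lemma}

\Proof Replace the $m$ displayed factors $u$ in (\ref{W}) by $u_\delta$, leaving the measures $K_{j,r}$ unchanged. By (\ref{fourier}) and Fubini's theorem the integral in (\ref{limit}) becomes
\begin{equation}\label{FW}
\frac1{(2\pi)^{md}}\int\prod_{i=1}^k\hat\nu_i(\xi_i)\prod_{l=1}^m\hat K_{j_l,r_{\pi(l)}}(\la_{l-1},\la_l)\,e^{-\delta\kappa(\la_l)}\hat u(\la_l)\,d\la_l,
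\end{equation}
where $\xi_i=\sum_{l:\pi(l)=i}(\la_l-\la_{l-1})$.

Let $m_i=|\pi^{-1}(i)|$ and $E_i=\{l:\pi(l)=i\mbox{ or }\pi(l+1)=i\}$. Because $\pi$ is alternating, $E_i$ has $2m_i$ elements, $\xi_i=\sum_{l\in E_i}\pm\la_l$, and each $l$ lies in exactly two of the sets $E_i$. Also $\sum_{l:\pi(l)=i}(j_l-1)=n_i-m_i$. By Lemma \ref{lem-K} the integrand in (\ref{FW}) is thus bounded in absolute value, for all $\delta$ and all radii, by
\begin{equation}\label{dom}
C\prod_{i=1}^kF_i\prod_{l=1}^mg(\la_l),\qquad\mbox{where}\quad F_i=|\hat\nu_i(\xi_i)|\,h\big(\max_{l\in E_i}|\la_l|\big)^{n_i-m_i}.
\end{equation}
This function is integrable, by Lemma \ref{lem-cs} with $d\theta=g\,d\la$ and by (\ref{h3}). The signs in $\xi_i$ do not matter since $g$ is even.

First let $\delta\to0$. Dominated convergence applies in the space variables by the last assertion of Lemma \ref{lem-exact}, and in (\ref{FW}) by (\ref{dom}). So the integral in (\ref{limit}) equals (\ref{FW}) with $\delta=0$.

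Next let the radii tend to zero. By Lemma \ref{lem-K}, $\hat K_{j,r}\to1_{\{j=1\}}$ pointwise. By (\ref{dom}) the limit of the integral is $0$ if some $j_l\ge2$. If all $j_l=1$, then $m_i=n_i$ and the limit is
\begin{equation}\label{FI}
\frac1{(2\pi)^{md}}\int\prod_{i=1}^k\hat\nu_i(\xi_i)\prod_{l=1}^m\hat u(\la_l)\,d\la_l .
\end{equation}
In this case the integral in (\ref{I}) is (\ref{FW}) without the factors $\hat K$, so it also converges to (\ref{FI}). Thus $I(\pi)$ exists and equals (\ref{FI}). Lemma \ref{lem-cs} with $d\theta=|\hat u|\,d\la$ gives the bound on $I(\pi)$, since $|\hat u|$ is even.\qed

\noindent{\bf Proof of Theorems \ref{th-exist} and \ref{th-mom} }\,
By (\ref{gen}), $L_n(x,r)$ is a polynomial in $L(x,r)$ that vanishes at zero. By (\ref{finite}) its $L^p(\mu)$ norm is bounded in $x$, for every integer $p\ge2$. Hence $L_{n,r}(\nu)\in L^p(\mu)$, and we may use Fubini's theorem to integrate (\ref{exactK}) with respect to $\prod d\nu_i(x_i)$. The patterns with all $j_l=1$ are exactly those with $\pi\in\MM_a$. Lemma \ref{lem-limit} therefore gives
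\begin{equation}\label{joint}
\lim_{r_1,\dots,r_k\to0}\mu\Big(\prod_{i=1}^kL_{n_i,r_i}(\nu_i)\Big)=\frac{\prod_{i=1}^kn_i!}{n_1+\dots+n_k}\sum_{\pi\in\MM_a}I(\pi).
\end{equation}

Let $n$ and $\nu$ be as in Theorem \ref{th-exist}, and let $p\ge2$ be even. By (\ref{joint}) with $k=p$, the moments $\mu(L_{n,r}(\nu)^jL_{n,r'}(\nu)^{p-j})$, $0\le j\le p$, all have the same finite limit as $r,r'\to0$. By the binomial theorem,
\[
\lim_{r,r'\to0}\mu\big((L_{n,r}(\nu)-L_{n,r'}(\nu))^p\big)=0 .
\]
So $L_{n,r}(\nu)$ is Cauchy in $L^p(\mu)$ for even $p$, and by interpolation for all $2\le p<\infty$. This proves Theorem \ref{th-exist}.

Each factor on the left of (\ref{joint}) now converges in $L^k(\mu)$, so the product converges in $L^1(\mu)$. This gives (\ref{mom}), and (\ref{bound}) follows from the bound on $I(\pi)$.\qed

\begin{remark}\label{rem-circles}{\rm
A product of several integrals $W_K$ is again of the form (\ref{W}), if we arrange $[1,m]$ in several circles and let $l\pm1$ denote the neighbors of $l$ on its own circle. It converges absolutely and boundedly, by Lemma \ref{lem-exact} applied to each circle. The rest of the proof of Lemma \ref{lem-limit} uses only that $l\mapsto l+1$ is a permutation with $\pi(l+1)\ne\pi(l)$. Hence that lemma also holds for products of patterns whose types add up to $(n_1,\dots,n_k)$.}
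\end{remark}

\section{Permanental Wick powers}\label{sec-wick}

Let $\beta>0$, and let $P$ and $E$ denote probability and expectation for the loop soup, that is, the Poisson process with intensity $\beta\mu$. Let $\psi(x,r)$ be the integral of $L(x,r)$ with respect to the compensated Poisson measure. We use the following standard consequence of Campbell's theorem \cite[Section 3.2]{Kingman}. The compensated integrals of $G_1,\dots,G_q\in\bigcap_{2\le p<\infty}L^p(\mu)$ have mean zero and moments of all orders, and for $q\ge2$ their joint cumulant is $\beta\mu(G_1\cdots G_q)$.

For $j\ge2$ the circuit functions are
\[
\ci_j(r)=\int u(y_1,y_2)\cdots u(y_j,y_1)\prod_{l=1}^jf_r(y_l)\,dy_l .
\]
The recursion that defines the polynomials $\tilde\psi_n(x,r)$ in \cite[Section 6]{LMR} can be summed in the same way as (\ref{rec}). It then reads
\begin{equation}\label{genpsi}
\sum_{n\ge0}\frac{t^n}{n!}\tilde\psi_n(x,r)=\exp\Big(s\psi(x,r)-\beta\sum_{j\ge2}\frac{\ci_j(r)}js^j\Big),\qquad s=S_r(t).
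\end{equation}
The next theorem is \cite[Theorems 6.1 and 6.2]{LMR}.

\begin{theorem}\label{th-wick}
For $1\le n\le N$ and $\nu\in\BB_{2n}(R^d)$, the limit
\[
\tilde\psi_n(\nu):=\lim_{r\to0}\int\tilde\psi_n(x,r)\,d\nu(x)
\]
exists in $L^p(P)$ for every $1\le p<\infty$.

Let $1\le n_i\le N$ and $\nu_i\in\BB_{2n_i}(R^d)$ for $i=1,\dots,k$. Set $n=\sum n_i$ and fix a map $w:[1,n]\to[1,k]$ that takes each value $i$ exactly $n_i$ times. Then
\begin{equation}\label{mompsi}
E\Big(\prod_{i=1}^k\tilde\psi_{n_i}(\nu_i)\Big)=\sum_\sigma\beta^{c(\sigma)}\int\prod_{l=1}^nu(x_{w(l)},x_{w(\sigma(l))})\prod_{i=1}^kd\nu_i(x_i).
\end{equation}
Here $\sigma$ runs over the permutations of $[1,n]$ with $w(\sigma(l))\ne w(l)$ for all $l$, $c(\sigma)$ is the number of cycles of $\sigma$, and the integrals are understood as in (\ref{I}).
\end{theorem}

\Proof By the formula for the cumulants,
\[
\log E\exp\Big(\sum_{i=1}^ks_i\psi(x_i,r_i)\Big)=\beta\sum_{q_1+\dots+q_k\ge2}\mu\Big(\prod_{i=1}^k\frac{(s_iL(x_i,r_i))^{q_i}}{q_i!}\Big).
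\]
By Lemma \ref{lem-kac}, $\mu(L^q(x,r))/q!=\ci_q(r)/q$. So the terms with only one nonzero $q_i$ are exactly those subtracted in (\ref{genpsi}). To each of the others we apply (\ref{exactM}), for the indices with $q_i>0$. By (\ref{subst}) we obtain
\[
E\Big(\prod_{i=1}^k\sum_{q\ge0}\frac{t_i^q}{q!}\tilde\psi_q(x_i,r_i)\Big)=\exp\Big(\beta\sum_{(\pi,\jj)}\frac1mW_K(\pi,\jj)\prod_{l=1}^mt_{\pi(l)}^{j_l}\Big),
\]
where the sum is over all patterns.

Take the coefficient of $\prod t_i^{n_i}/n_i!$ and integrate it with respect to $\prod d\nu_i$. By Remark \ref{rem-circles}, as the radii tend to zero the result converges to $\lim_{\delta\to0}\int A_\delta\prod d\nu_i$, where $A_\delta$ is the coefficient of $\prod t_i^{n_i}/n_i!$ in
\[
\exp\Big(\beta\sum_m\frac1m\sum_{\pi\ \mathrm{alternating}}\ \prod_{l=1}^mt_{\pi(l)}u_\delta(x_{\pi(l)},x_{\pi(l+1)})\Big).
\]
We identify $A_\delta$ by the usual expansion of a permanent; cf.\ \cite{VJ}. After the substitution $t_i=\sum_{l:w(l)=i}z_l$, it is the coefficient of $z_1\cdots z_n$. The terms of the exponent with no repeated $z_l$ correspond to oriented cycles in $[1,n]$ along which $w$ alternates. A cycle of length $m$ occurs $m$ times, which cancels the factor $1/m$, and the exponential assembles disjoint cycles into permutations. Hence
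\[
A_\delta=\sum_\sigma\beta^{c(\sigma)}\prod_{l=1}^nu_\delta(x_{w(l)},x_{w(\sigma(l))}).
\]
Thus the joint moments of the approximations converge to the right-hand side of (\ref{mompsi}). The argument that follows (\ref{joint}) completes the proof.\qed

\section{Estimates for regularly varying functions}\label{sec-rv}

The uniform convergence theorem \cite[Theorem 1.2.1]{BGT} states that $\varrho_\alpha(aR)/\varrho_\alpha(R)\to a^\alpha$ as $R\to\infty$, uniformly for $a$ in compact subsets of $(0,\infty)$. Since $d\le2$, (\ref{index}) implies that $d-\alpha<1/N$. Hence there is an $R_0>0$ such that for $|\xi|\ge R_0$,
\begin{equation}\label{rv}
0<2^dg(2\xi)\le2^{1/N}g(\xi)\qquad\mbox{and}\qquad\inf_{|\eta|\le|\xi|/2}g(\xi-\eta)\ge c\,g(\xi).
\end{equation}

\medskip
\noindent{\bf Proof of Lemma \ref{lem-h} }\,
Let $G(R)=\int_{|\xi|\le R}g(\xi)\,d\xi$. By the first part of (\ref{rv}) and a change of variables, $G(2R)\le G(2R_0)+2^{1/N}G(R)$ for all $R$. Choose $A\ge1$ so large that $A+G(2R_0)\le2^{1/N}A$, and set $h=A+G$. Then
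\begin{equation}\label{doubling}
h(2R)\le2^{1/N}h(R),
\end{equation}
and iteration gives (\ref{h1}).

Since $f$ is smooth with compact support, $|\hat f(\xi)|\le C(1\wedge|\xi|^{-2})$. We use (\ref{fourier}), let $\delta\to0$, and divide $R^d$ into dyadic shells to get
\[
\sup_y\int u(y,z)f_r(z)\,dz\le\int|\hat f(r\la)|\,g(\la)\,d\la\le C\sum_{l\ge0}4^{-l}h(2^l/r)\le Ch(1/r).
\]
The last step follows from (\ref{doubling}). Integrating out $y_{j+1},y_j,\dots,y_2$ in turn in the definition of $\ch_j(r)$ gives (\ref{h2}).

To prove (\ref{h3}) let $q=2(n-m)$. We claim that for some $R_1$,
\begin{equation}\label{lower}
g(\xi)h(|\xi|)^q\le Cg^{*(q+1)}(\xi),\qquad|\xi|\ge R_1 .
\end{equation}
This is trivial if $q=0$. If $q>0$, we restrict the integral
\[
g^{*(q+1)}(\xi)=\int g(\xi-\eta_1-\dots-\eta_q)\prod_{l=1}^qg(\eta_l)\,d\eta_l
\]
to the set where all $|\eta_l|\le R:=|\xi|/(2q)$. The second part of (\ref{rv}) gives the lower bound $c\,g(\xi)G(R)^q$. For $R\ge2R_0$ we have $G(R)\ge G(2R_0)>0$, and so $h(|\xi|)\le Ch(R)\le CG(R)$ by (\ref{h1}). This proves (\ref{lower}).

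The part of the integral in (\ref{h3}) where all $|\la_l|\le R_1$ is finite, because $\hat\nu$ is bounded and $g$ is locally integrable. In the remaining part we may suppose, at the cost of a factor $2m$, that $|\la_1|$ is the largest of the $|\la_l|$. By (\ref{lower}) this part is at most
\[
C\int|\hat\nu(\la_1+\dots+\la_{2m})|^2g^{*(q+1)}(\la_1)\,d\la_1\prod_{l=2}^{2m}g(\la_l)\,d\la_l
=C\int|\hat\nu(\xi)|^2g^{*2n}(\xi)\,d\xi,
\]
which is finite since $\nu\in\BB_{2n}(R^d)$.\qed

\end{document}
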